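\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{sclaim}[theorem]{SubClaim}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bool}{{\bf B}}
\newcommand{\bA}{{\bf A}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Depth}{\operatorname{Depth}}
\newcommand{\Then}{{\underline{Then}}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\lex}{<_{\rm lex}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bX}{\mathbb X}
\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}

\title[On the jump of Depth in ultraproducts]
{On the jump of ${\rm DEPTH}$ in ultraproducts of Boolean Algebras}
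\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean algebras, Depth, ultraproducts, nonregular ultrafilters}

\begin{document}

\begin{abstract}
The Depth of an ultraproduct of Boolean algebras may exceed the cardinality
of the ultraproduct of their Depths by arbitrarily many cardinals. We force
an example from one measurable cardinal, in which the ultraproduct of the
Depths has cardinality $\aleph_{\omega+1}$. This value is optimal: up to
$\aleph_\omega$, the gap is at most one cardinal in ZFC. We also characterize
the ultrafilters for which the bound of one cardinal holds.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of Monk's book \cite{Mo} is the comparison of
${\rm inv}(\prod_{i<\kappa}\bool_i/D)$ with
$|\prod_{i<\kappa}{\rm inv}(\bool_i)/D|$, where ${\rm inv}$ is a cardinal
invariant of Boolean algebras and $D$ is an ultrafilter. For the Depth,
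Shelah \cite[\S5]{Sh652} showed that the first cardinal may be the larger
one, for instance in $\mathbf L$. In \cite{Sh853} he showed that a compact
cardinal restricts such examples. Problem 12 of \cite{Mo} asks for an example
in ZFC. Our subject is a different question, namely the size of the gap.

All Boolean algebras below are infinite, and increasing means strictly
increasing.

\begin{definition}
For a Boolean algebra $\bool$, $\Depth^+(\bool)$ is the least cardinal
$\theta$ such that $\bool$ has no increasing sequence of length $\theta$,
and $\Depth(\bool)$ is the supremum of the cardinals below $\Depth^+(\bool)$.
\end{definition}

The known upper bound is due to Garti and Shelah. They proved it in
\cite{GS1} assuming $|\alpha|^\kappa<\theta$ for all $\alpha<\theta$, and in
the following form in \cite{GS2}.

\begin{claim}
\label{old}
Assume
\begin{enumerate}
\item[(a)] $D$ is an ultrafilter on $\kappa$
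\item[(b)] $\theta=\cf(\theta)=\theta^\kappa$
\item[(c)] $\Depth^+(\bool_i)\leq\theta$ for all $i<\kappa$.
\end{enumerate}
\Then\ $\Depth^+(\prod_{i<\kappa}\bool_i/D)\leq\theta^+$.
\end{claim}

It follows that the gap is at most one cardinal when $D$ is regular. In the
introduction to \cite{GS2}, Garti and Shelah ask how large the gap can be.
They obtain the bound of one cardinal in $\mathbf L$, relying on the
regularity of ultrafilters there. To our knowledge, no example with a gap of
two cardinals has been given. Our main result is that the gap can be
arbitrarily large.

\begin{theorem}
\label{main}
Assume
\begin{enumerate}
\item[(a)] GCH holds and $\kappa$ is measurable
\item[(b)] $\chi$ is a cardinal with $\cf(\chi)>\kappa$.
\end{enumerate}
\Then\ in some cofinality preserving forcing extension there are a Boolean
algebra $\bA$ and a uniform ultrafilter $D$ on $\kappa$ such that
\begin{enumerate}
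\item[($\alpha$)] every chain in $\bA$ is countable, so $\Depth(\bA)=\aleph_0$
\item[($\beta$)] $|\Depth(\bA)^\kappa/D|=\aleph_{\omega+1}$
\item[($\gamma$)] $\Depth(\bA^\kappa/D)=\chi$.
\end{enumerate}
\end{theorem}

The second theorem is proved in ZFC. It needs no assumption on cardinal
arithmetic, and it shows that $\aleph_{\omega+1}$ in ($\beta$) cannot be
lowered.

\begin{theorem}
\label{zfc}
Let $D$ be an ultrafilter on $\kappa\geq\aleph_0$ and let
$\bool=\prod_{i<\kappa}\bool_i/D$. Assume at least one of the following:
\begin{enumerate}
\item[(a)] $|\prod_{i<\kappa}\Depth(\bool_i)/D|\leq\aleph_\omega$
\item[(b)] $\kappa<\aleph_\omega$
\item[(c)] $D$ is $\aleph_1$-complete, or $D$ is regular
\item[(d)] $\Depth^+(\bool_i)\geq\kappa$ for all $i<\kappa$.
\end{enumerate}
\Then
$$
\Depth^+(\bool)\leq\Bigl|\prod_{i<\kappa}\Depth^+(\bool_i)/D\Bigr|^+
\quad\text{and}\quad
\Depth(\bool)\leq\Bigl|\prod_{i<\kappa}\Depth(\bool_i)/D\Bigr|^+ .
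$$
\end{theorem}

Both theorems come from one reduction. The bound of one cardinal holds for
all ultraproducts modulo $D$ if and only if the ultrapower of the ordinals
has no decreasing sequence of length $|\omega^\kappa/D|^{++}$
(Conclusion \ref{char}). In \S2 we bound the Depth in terms of such
sequences, and then bound the sequences. In \S3 we turn them into Boolean
algebras. In \S4 we force an ultrafilter with a very long decreasing sequence
and a small ultrapower of $\omega$.

Several ingredients have earlier sources. The chains in SubClaim \ref{greedy}
are a version of the ramification method of Erd\H os and Rado \cite{ER}; for
its use with partial orders see \cite{To}. The decomposition of ordinals in
SubClaim \ref{step} is the one behind the Milner--Rado paradox \cite{MR}. The
second case of SubClaim \ref{local} follows the proof of Shelah's trichotomy
theorem \cite[Chapter II, \S1]{Shg}. Algebras generated freely over a partial
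order are used for this problem in \cite{GS3}. Ultrafilters with small
ultrapowers were obtained from ideals and generic embeddings by Magidor
\cite{Ma}, by Foreman, Magidor and Shelah \cite{FMS}, and by Jin and Shelah
\cite{JS}, and we follow that pattern. The overwriting of Cohen conditions in
\S4 is in the spirit of Woodin's surgery on generic filters, see \cite{Cu}.

\section{Bounding ${\rm DEPTH}^+$}

\begin{notation}
\label{nota}
\begin{enumerate}
\item[(a)] $D$ is an ultrafilter on an infinite cardinal $\kappa$, and
$\bool=\prod_{i<\kappa}\bool_i/D$.
\item[(b)] $\lambda=|\prod_{i<\kappa}\Depth(\bool_i)/D|$ and
$\mu=|\prod_{i<\kappa}\Depth^+(\bool_i)/D|$.
\item[(c)] A \emph{$\theta$-descent} is a sequence
$\langle f_\alpha:\alpha<\theta\rangle$ of functions from $\kappa$ to the
ordinals such that $f_\beta<_Df_\alpha$ whenever $\alpha<\beta$. It is a
descent \emph{in $\gamma$} if all values of all the functions are below
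$\gamma$.
\item[(d)] $\partial(D)$ is the supremum of the cardinals $\theta$ for which
a $\theta$-descent exists.
\end{enumerate}
\end{notation}

Replacing $f_\alpha$ by $\min(f_\alpha,f_0)$, we may always assume that
$f_\alpha\leq f_0$ everywhere. Note that
$$
|\omega^\kappa/D|\leq\lambda\leq\mu\leq\lambda^+ .
$$
The last inequality holds because each element of the linear order
$\prod_{i<\kappa}\Depth(\bool_i)^+/D$ has at most $\lambda$ predecessors.

\begin{claim}
\label{bound}
\begin{enumerate}
\item $\Depth(\bool)\leq\mu+\partial(D)$.
\item $\partial(D)\leq|\kappa^\kappa/D|$.
\item If $\kappa<\aleph_\omega$ or $|\omega^\kappa/D|\leq\aleph_\omega$,
then $\partial(D)\leq|\omega^\kappa/D|$.
\end{enumerate}
\end{claim}

\begin{conclusion}
Theorem \ref{zfc} holds.
\end{conclusion}

\begin{proof}
In each case $\partial(D)\leq\mu$. Part (3) gives this under (a), under (b),
and when $D$ is $\aleph_1$-complete. Part (2) gives it under (d), and also
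when $D$ is regular, since then $|\omega^\kappa/D|=2^\kappa$. By part (1),
$\Depth(\bool)\leq\mu\leq\lambda^+$, and so $\Depth^+(\bool)\leq\mu^+$.
\end{proof}

\begin{remark}
Suppose that $\theta\geq\kappa$ and $\Depth^+(\bool_i)\leq\theta$ for all
$i$. Parts (1) and (2) give $\Depth^+(\bool)\leq|\theta^\kappa/D|^+$. This
contains Claim \ref{old}, and it does not require $\theta$ to be regular. The
successor cannot be dropped, by the ZFC examples of \cite{GS3}.
\end{remark}

We prove Claim \ref{bound} through four subclaims. In them, $\theta$ is an
infinite regular cardinal and ``almost all'' refers to $D$.

\begin{sclaim}
\label{lexi}
Assume
\begin{enumerate}
\item[(a)] $\ell_i>0$ is an ordinal for $i<\kappa$, and
$|\prod_{i<\kappa}\ell_i/D|<\theta$
\item[(b)] $s^i_\alpha$ is a sequence of ordinals of length $\ell_i$, for
$i<\kappa$ and $\alpha<\theta$
\item[(c)] if $\alpha<\beta<\theta$, then $s^i_\beta\lex s^i_\alpha$ for
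almost all $i$.
\end{enumerate}
\Then\ there are $p\in\prod_{i<\kappa}\ell_i$ and $Y\in[\theta]^\theta$ such
that the functions $i\mapsto s^i_\alpha(p(i))$, for $\alpha\in Y$, form a
$\theta$-descent.
\end{sclaim}

\begin{proof}
For $\alpha<\beta$, let $d(\alpha,\beta)\in\prod_{i<\kappa}\ell_i/D$ be the
class of the function which sends $i$ to the first place where $s^i_\alpha$
and $s^i_\beta$ differ. By (c),
$$
d(\alpha,\gamma)=\min\{d(\alpha,\beta),d(\beta,\gamma)\}
\quad\text{for }\alpha<\beta<\gamma .
$$
So $\beta\mapsto d(\alpha,\beta)$ is nonincreasing. It takes fewer than
$\theta$ values, hence it has a constant value $p_\alpha$ from some
$\beta_\alpha$ on. Choose $Y\in[\theta]^\theta$ and $p$ so that
$p_\alpha=p/D$ for all $\alpha\in Y$, and $\beta_\alpha\leq\beta$ for all
$\alpha<\beta$ in $Y$. For such $\alpha<\beta$ and almost all $i$, the first
difference between $s^i_\alpha$ and $s^i_\beta$ is at $p(i)$. Thus
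$s^i_\beta(p(i))<s^i_\alpha(p(i))$.
\end{proof}

\begin{sclaim}
\label{greedy}
Assume
\begin{enumerate}
\item[(a)] $P_i$ is a partial order with no increasing sequence of length
$\mu_i$, where $\mu_i$ is an infinite cardinal
\item[(b)] $e_i$ is an injection of $P_i$ into the ordinals
\item[(c)] $|\prod_{i<\kappa}\mu_i/D|<\theta$
\item[(d)] $\langle a_\alpha:\alpha<\theta\rangle$ is a sequence in
$\prod_{i<\kappa}P_i$ which is increasing modulo $D$.
\end{enumerate}
\Then\ there are $Y\in[\theta]^\theta$ and a $\theta$-descent
$\langle g_\alpha:\alpha\in Y\rangle$ such that, for each $\alpha\in Y$,
$g_\alpha(i)\in\{e_i(b):b\leq a_\alpha(i)\}$ for almost all $i$.
\end{sclaim}

\begin{proof}
Fix $i$ and $a\in P_i$. We build an increasing sequence of elements $b_\xi$.
The \emph{candidates} at stage $\xi$ are the elements $b\leq a$ which lie
strictly above $b_\zeta$ for all $\zeta<\xi$. Let $b_\xi$ be the candidate
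with the least value of $e_i$, and stop once $a$ has been chosen. Until then
$a$ itself is a candidate. So the sequence ends with $a$, and its length
$\ell_i(a)$ is less than $\mu_i$. Put
$s_i(a)=\langle e_i(b_\xi):\xi<\ell_i(a)\rangle$.
\begin{enumerate}
\item[$(*)$] If $a<a'$ and $\ell_i(a)=\ell_i(a')$, then
$s_i(a')\lex s_i(a)$.

[Why? The two sequences have different last terms. At the first stage where
they differ, every candidate for $a$ is also a candidate for $a'$.]
\end{enumerate}
By (c) we may pass to a subsequence of length $\theta$ on which the functions
$i\mapsto\ell_i(a_\alpha(i))$ are all equal modulo $D$. Redefine each
$a_\alpha$ to agree with the first of them on a set outside $D$, so that
these functions are equal everywhere. Now apply SubClaim \ref{lexi} to
$s^i_\alpha=s_i(a_\alpha(i))$.
\end{proof}

\begin{sclaim}
\label{step}
Assume that $\theta>|\omega^\kappa/D|$ and $\sigma$ is an infinite cardinal.
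If there is a $\theta$-descent in $\sigma^+$, \underline{then} there is one
in $\sigma$.
\end{sclaim}

\begin{proof}
We first check, by induction, that every ordinal $\gamma<\sigma^+$ embeds
into $({}^\omega\sigma,\lex)$. This is clear for $\gamma\leq1$. Any larger
$\gamma$ is an ordered sum of ordinals $\gamma_\epsilon<\gamma$, indexed by
an ordinal $\leq\sigma$. Embed each summand, and put $\epsilon$ in front of
the sequences coming from the $\epsilon$-th summand.

Let $\langle f_\alpha:\alpha<\theta\rangle$ be a descent in $\sigma^+$ with
$f_\alpha\leq f_0$. For each $i$ fix such an embedding of $f_0(i)+1$, and let
$s^i_\alpha$ be the image of $f_\alpha(i)$. Apply SubClaim \ref{lexi} with
$\ell_i=\omega$.
\end{proof}

\begin{sclaim}
\label{local}
Assume that $\theta>|\omega^\kappa/D|$ and a $\theta$-descent exists.
\Then\ there is a $\theta$-descent in some cardinal $\sigma$ such that
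$\aleph_\omega\leq\sigma\leq\kappa$ and $\sigma<\theta$.
\end{sclaim}

\begin{proof}
It suffices to find a $\theta$-descent in $\sigma^+$ for some infinite
cardinal $\sigma$ with $\sigma\leq\kappa$ and $\sigma<\theta$. Indeed,
SubClaim \ref{step} then gives one in $\sigma$. If $\sigma$ were $\aleph_n$,
then $n$ further applications would give one in $\omega$, contrary to
$\theta>|\omega^\kappa/D|$.

Fix a descent $\langle f_\alpha:\alpha<\theta\rangle$ with
$f_\alpha\leq f_0$.

\smallskip\noindent
\emph{Case 1}: $\theta\leq\kappa^+$.

Let $P_i=(\theta,<_i)$, where $\alpha<_i\beta$ iff $\alpha<\beta$ and
$f_\alpha(i)>f_\beta(i)$. There is no infinite increasing sequence in $P_i$,
and the constant functions form an increasing $\theta$-sequence modulo $D$.
Apply SubClaim \ref{greedy} with $\mu_i=\omega$ and with $e_i$ the identity.
We get a descent $\langle g_\alpha:\alpha\in Y\rangle$ with
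$g_\alpha\leq_D\alpha$. Modulo $D$, all its members are bounded by the
constant $\min(Y)$. So $\sigma=|\min(Y)|+\aleph_0$ is as required.

\smallskip\noindent
\emph{Case 2}: $\theta>\kappa^+$.

We show that $\sigma=\kappa$ works. Suppose that there is no
$\theta$-descent in $\kappa^+$. By recursion on $\xi<\kappa^+$ we choose
ordinals $\alpha_\xi<\theta$. At stage $\xi$ put
$$
S^\xi_i=\{f_0(i)\}\cup\{f_{\alpha_\zeta+1}(i):\zeta<\xi\},\qquad
h^\xi_\alpha(i)=\min\{\gamma\in S^\xi_i:\gamma\geq f_\alpha(i)\}.
$$
The sequence $\langle h^\xi_\alpha:\alpha<\theta\rangle$ is nonincreasing
modulo $D$, and each $S^\xi_i$ has order type less than $\kappa^+$. By our
supposition, the sequence is constant modulo $D$ from some point on. Let
$\alpha_\xi$ be such a point.

Take $\alpha^*<\theta$ above all the ordinals $\alpha_\xi+1$. For every $\xi$,
$$
h^{\xi+1}_{\alpha^*}\leq_Df_{\alpha_\xi+1}<_Df_{\alpha_\xi}
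\leq h^\xi_{\alpha_\xi}=_Dh^\xi_{\alpha^*}.
$$
So for each $\xi<\kappa^+$ there is $i<\kappa$ with
$h^{\xi+1}_{\alpha^*}(i)<h^\xi_{\alpha^*}(i)$. But for fixed $i$ the ordinals
$h^\xi_{\alpha^*}(i)$ are nonincreasing in $\xi$, so each $i$ serves only
finitely many $\xi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Claim \ref{bound}]
For (2), let $\theta=|\kappa^\kappa/D|^+$. A $\theta$-descent would give one
in $\kappa$, by SubClaim \ref{local}, and there are too few functions for
that.

For (1), apply SubClaim \ref{greedy} with $\theta=(\mu+\partial(D))^+$,
$P_i=\bool_i$ and $\mu_i=\Depth^+(\bool_i)$. It shows that $\bool$ has no
increasing sequence of length $\theta$.

For (3), let $\theta=|\omega^\kappa/D|^+$ and suppose that a $\theta$-descent
exists. By SubClaim \ref{local}, both $\kappa$ and $|\omega^\kappa/D|$ are at
least $\aleph_\omega$. Moreover $D$ is not $\aleph_1$-complete, so
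$|\omega^\kappa/D|^{\aleph_0}=|\omega^\kappa/D|$ by a theorem of Keisler
(\cite{Ke}; see \cite[\S4.3]{CK}). Hence $|\omega^\kappa/D|>\aleph_\omega$.
\end{proof}

\section{From descents to Boolean Algebras}

We keep Notation \ref{nota}.

\begin{claim}
\label{alg}
Assume
\begin{enumerate}
\item[(a)] $\theta\leq\gamma$ are infinite cardinals
\item[(b)] there is a $\theta$-descent in $\gamma$.
\end{enumerate}
\Then\ there is a Boolean algebra $\bA$ of cardinality $\gamma$, with no
uncountable chain, such that $\bA^\kappa/D$ has an increasing sequence of
length $\theta$.
\end{claim}

\begin{conclusion}
\label{char}
For an ultrafilter $D$ on $\kappa$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Depth(\prod_{i<\kappa}\bool_i/D)\leq
|\prod_{i<\kappa}\Depth(\bool_i)/D|^+$ for every sequence
$\langle\bool_i:i<\kappa\rangle$
\item[(b)] there is no descent of length $|\omega^\kappa/D|^{++}$.
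\end{enumerate}
\end{conclusion}

\begin{proof}
If (b) holds, then $\mu+\partial(D)\leq\lambda^+$, and Claim \ref{bound}(1)
gives (a). If (b) fails, then Claim \ref{alg} gives an ultrapower which
violates (a).
\end{proof}

\begin{proof}[Proof of Claim \ref{alg}]
Order $T=\gamma\times\gamma$ by letting $(\alpha,\xi)<(\beta,\zeta)$ iff
$\alpha<\beta$ and $\xi>\zeta$. Every chain in $T$ is finite, so every
nonempty subset of $T$ has a maximal and a minimal element. Let $U$ be the
set of upward closed subsets of $T$, viewed as a closed subspace of $2^T$.
Let $\bA$ be the algebra of clopen subsets of $U$. It is generated by the
sets $x_t=\{u\in U:t\in u\}$, and $s<t$ implies $x_s\subsetneq x_t$. If
$\langle f_\alpha:\alpha<\theta\rangle$ is a descent in $\gamma$, then the
functions $i\mapsto x_{(\alpha,f_\alpha(i))}$ are increasing modulo $D$.

Suppose that $\mathcal C\subseteq\bA$ is an uncountable chain. For
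$b\in\mathcal C$ choose a finite $s_b\subseteq T$ such that $u\cap s_b$
determines whether $u\in b$. We may assume that
$\langle s_b:b\in\mathcal C\rangle$ is a $\Delta$-system with root $r$. The
space $U$ is the union of the finitely many sets
$U_\rho=\{u\in U:u\cap r=\rho\}$, where $\rho\subseteq r$. So for some $\rho$
there are uncountably many traces $b\cap U_\rho$. Shrinking $\mathcal C$, we
may assume that none of these traces is $\emptyset$ or $U_\rho$.

A linear order whose closed intervals are all finite is countable. So some
closed interval of $\mathcal C$ contains a strictly monotone
$\omega$-sequence. Passing to complements if necessary, we obtain members
$c_0\subsetneq c_1\subsetneq\dots\subseteq c$ of $\mathcal C$. Choose
$v\in U_\rho\cap c_0$ and $u\in U_\rho\setminus c$, and put
$$
O=\bigcup_{n<\omega}c_n,\qquad
K=\{w\in U\setminus O:u\cap v\subseteq w\subseteq u\cup v\}.
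$$
The set $K$ is compact and contains $u$. By compactness and Zorn's lemma,
there is $w\in K$ for which $w\triangle v$ is minimal under inclusion. Note
that $w\neq v$, since $v\in O$, and that $w\cap r=v\cap r$.

If $v\setminus w\neq\emptyset$, let $t$ be maximal in $v\setminus w$ and put
$w'=w\cup\{t\}$. Otherwise let $t$ be minimal in $w\setminus v$ and put
$w'=w\setminus\{t\}$. In both cases $w'$ is upward closed,
$u\cap v\subseteq w'\subseteq u\cup v$, and
$w'\triangle v\subsetneq w\triangle v$. Hence $w'\in O$, so $w'\in c_n$ for
all large $n$. Since $t\notin r$, it belongs to $s_{c_n}$ for at most one
$n$. Therefore $w\in c_n$ for all large $n$, contradicting $w\in K$.
\end{proof}

\section{A large jump}

\begin{claim}
\label{force}
Assume
\begin{enumerate}
\item[(a)] $\kappa$ is measurable
\item[(b)] $\beth_\omega\leq\nu<\kappa$ and $\lambda=\nu^+=2^\nu$
\item[(c)] $\chi=\chi^\kappa$ is an infinite cardinal.
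\end{enumerate}
\Then\ there is a $\lambda$-closed forcing with the $\lambda^+$-cc which
forces that $2^\lambda=2^\kappa=\chi$ and that some uniform ultrafilter $D$
on $\kappa$ satisfies:
\begin{enumerate}
\item[($\alpha$)] $|\omega^\kappa/D|\leq\lambda$
\item[($\beta$)] there is a $\chi$-descent in $\nu$.
\end{enumerate}
\end{claim}

Here $\lambda$-closed means that decreasing sequences of length less than
$\lambda$ have lower bounds. We write $q\leq p$ when $q$ is the stronger
condition, and forcing notions may be preorders.

\begin{conclusion}
Theorem \ref{main} holds.
\end{conclusion}

\begin{proof}
Apply Claim \ref{force} with $\nu=\aleph_\omega=\beth_\omega$, and work in
the extension. Cofinalities are preserved, and
$|\omega^\kappa/D|\leq\aleph_{\omega+1}<\chi\leq\partial(D)$. By Claim
\ref{bound}(3), $|\omega^\kappa/D|=\aleph_{\omega+1}$. Let $\bA$ be given by
Claim \ref{alg} for $\theta=\gamma=\chi$. Then
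$\chi\leq\Depth(\bA^\kappa/D)\leq\chi^\kappa=\chi$.
\end{proof}

We turn to the proof of Claim \ref{force}. After forcing, a measure on
$\kappa$ will give a generic embedding, added by a further forcing $\bQ$.
Functions on $\kappa$ then become $\bQ$-names. We arrange that the extension
contains a directed family of $\nu$-tuples of conditions of $\bQ$ which meets
every dense set. In each condition we overwrite finitely many Cohen values by
a decreasing tuple of indiscernibles. The decreasing order produces the
descent. Indiscernibility ensures that names for natural numbers do not
depend on the tuple, and this keeps the ultrapower of $\omega$ small.

\begin{notation}
Let $E$ be a countably incomplete $\lambda$-good ultrafilter on $\nu$. From
now on $i$ ranges over $\nu$, and ``almost all'' refers to $E$. Fix positive
integers $N_i$ such that, for every $k<\omega$, $N_i>k$ for almost all $i$.
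\end{notation}

Such an $E$ exists, and its ultrapowers of structures in a countable language
are $\lambda$-saturated \cite[Theorems 6.1.4 and 6.1.8]{CK}. Applied to
$(A\cup\mathcal P(A),\in)$, saturation gives the following.
\begin{enumerate}
\item[$(\boxplus)$] Let $A$ be a set, and let $A^\epsilon_i\subseteq A$ for
$\epsilon,i<\nu$. Suppose that for every finite $u\subseteq\nu$ we have
$\bigcap_{\epsilon\in u}A^\epsilon_i\neq\emptyset$ for almost all $i$. Then
there is $\langle a_i:i<\nu\rangle\in A^\nu$ such that, for each $\epsilon$,
$a_i\in A^\epsilon_i$ for almost all $i$.
\end{enumerate}
We refer to the conditions ``$a_i\in A^\epsilon_i$'' as \emph{demands}.

\begin{sclaim}
\label{hom}
There are infinite sets $Y^\alpha_i\subseteq\nu$, for $\alpha<\lambda$ and
$i<\nu$, such that:
\begin{enumerate}
\item[(a)] if $\alpha<\beta$, then $Y^\beta_i\subseteq Y^\alpha_i$ for almost
all $i$
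\item[(b)] if $k_i\leq N_i$ and $d_i:[\nu]^{k_i}\to\omega$ for each $i$, then
for some $\alpha$ the function $d_i$ is constant on $[Y^\alpha_i]^{k_i}$ for
almost all $i$.
\end{enumerate}
\end{sclaim}

\begin{proof}
Since $2^\nu=\lambda$, we can list the sequences
$\langle k_i,d_i:i<\nu\rangle$ in order type $\lambda$. Together with
$Y^\alpha_i$ we choose $m^\alpha_i<\omega$, so that
$|Y^\alpha_i|\geq\beth_{N_im^\alpha_i}$ for all $i$ and, for every
$k<\omega$, $m^\alpha_i>k$ for almost all $i$. Start with $Y^0_i=\nu$ and
$m^0_i=N_i$.

At stage $\alpha+1$ take the $\alpha$-th sequence in the list. If
$m^\alpha_i=0$, change nothing. Otherwise let $m^{\alpha+1}_i=m^\alpha_i-1$
and $\sigma=\beth_{N_im^{\alpha+1}_i}$, so that
$|Y^\alpha_i|\geq\beth_{N_i}(\sigma)$. The Erd\H os--Rado theorem \cite{ER}
says that $\beth_{k-1}(\sigma)^+\to(\sigma^+)^k_\sigma$ for $k\geq1$. As
$k_i\leq N_i$, there is a $d_i$-homogeneous
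$Y^{\alpha+1}_i\subseteq Y^\alpha_i$ of size at least $\sigma$.

At a limit stage $\alpha$, apply $(\boxplus)$ to pairs $(Y,m)$ with
$Y\subseteq\nu$ and $m<\omega$. The demands are $Y\subseteq Y^\beta_i$ for
$\beta<\alpha$, $m>k$ for $k<\omega$, and $|Y|\geq\beth_{N_im}$. Finitely
many of them are met almost everywhere by $(Y^\beta_i,m^\beta_i)$, for a
large enough $\beta<\alpha$. At those $i$ where the resulting pair fails the
last demand, use $(\nu,0)$ instead.
\end{proof}

\begin{definition}
Let $Z$ be a set.
\begin{enumerate}
\item[(a)] $\bC(Z)$ is the set of partial functions from $Z$ to $\nu$ of size
at most $\nu$, ordered by reverse inclusion.
\item[(b)] $\bX(Z)$ is the set of pairs $(a,\bar x)$, where
$a\in[Z]^{\leq\nu}$ and $\bar x=\langle x_i:i<\nu\rangle$ is a sequence of
finite subsets of $a$, such that
\begin{enumerate}
\item[(i)] each $z\in a$ belongs to $x_i$ for almost all $i$
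\item[(ii)] for each $k<\omega$, $k\cdot|x_i|\leq N_i$ for almost all $i$.
\end{enumerate}
Put $(a',\bar x')\leq(a,\bar x)$ iff $a\subseteq a'$ and $x'_i\cap a=x_i$ for
almost all $i$.
\item[(c)] $\bS(Z)=\bC(Z)\times\bX(Z)$ and $\bQ(Z)=\bS(Z)^\nu$, with the
coordinatewise orders.
\item[(d)] $\bR(Z)$ is the set $\bQ(Z)^\nu$, where $\bar p'\leq\bar p$ iff
$p'_i\leq p_i$ for almost all $i$.
\item[(e)] $\bP(Z)=\bS(Z)\times\bR(Z)$.
\end{enumerate}
\end{definition}

\begin{sclaim}
\label{basic}
\begin{enumerate}
\item All these forcings are $\lambda$-closed.
\item For $b\in[Z]^{\leq\nu}$, the conditions $(a,\bar x)$ with
$b\subseteq a$ are dense in $\bX(Z)$.
\item If $Z$ is the disjoint union of $Z_0$ and $Z_1$, then restriction gives
an isomorphism $\bP(Z)\cong\bP(Z_0)\times\bP(Z_1)$, and likewise for the
other forcings.
\item There is a projection of $\bQ(Z)$ onto $\bP(Z)$ under which the
$\bS(Z)$-part of the image of $q$ is $q(0)$.
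\item $\bP(Z)$ has the $\lambda^+$-cc.
\end{enumerate}
\end{sclaim}

\begin{proof}
(1) Given a decreasing sequence of at most $\nu$ conditions
$(a_\epsilon,\bar x^\epsilon)$ in $\bX(Z)$, let
$a=\bigcup_\epsilon a_\epsilon$. Apply $(\boxplus)$ to $x\in[a]^{<\omega}$,
with the demands $x\cap a_\epsilon=x^\epsilon_i$ and $k|x|\leq N_i$. Finitely
many of them are met almost everywhere by $x^\epsilon_i$, for the largest
$\epsilon$ involved. The result satisfies (i) and (ii), and it is a lower
bound. For $\bR(Z)$, apply $(\boxplus)$ to $q\in\bQ(Z)$ with the demands
$q\leq p^\epsilon_i$. Closure is clear for $\bC(Z)$, and it passes to
products.

(2) Given $(a,\bar x)$, apply $(\boxplus)$ to $x\in[a\cup b]^{<\omega}$. The
demands are $x\cap a=x_i$, $z\in x$ for $z\in b\setminus a$, and
$k|x|\leq N_i$. Finitely many of them are met by $x_i\cup u$ for a fixed
finite $u\subseteq b\setminus a$, because $2k|x_i|\leq N_i$ and
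$2k|u|\leq N_i$ for almost all $i$.

(3) The inverse map takes unions. It preserves (ii), since we may use $2k$ in
place of $k$ on each side.

(4) A bijection between $\nu\setminus\{0\}$ and $\nu\times\nu$ identifies
$\bQ(Z)$ with $\bS(Z)\times\bQ(Z)^\nu$, ordered coordinatewise. The identity
map from this order onto $\bP(Z)$ is order preserving. Suppose that
$\bar p'\leq\bar p$ in $\bR(Z)$. Replacing $p'_i$ by $p_i$ wherever
$p'_i\not\leq p_i$, we get a condition equivalent to $\bar p'$ which is
coordinatewise below $\bar p$. So the map is a projection.

(5) By (4) it suffices to treat $\bQ(Z)$. Each condition belongs to $\bQ(b)$
for some $b\in[Z]^{\leq\nu}$, and $|\bQ(b)|\leq2^\nu=\lambda$. Since
$\lambda^\nu=\lambda$, the $\Delta$-system lemma applies. Among any
$\lambda^+$ conditions we find two, with sets $b$ and $b'$, which have the
same restriction to $b\cap b'$. They are compatible by (3).
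\end{proof}

From now on $Z=\chi\times\kappa$, ordered lexicographically. We omit $Z$ from
the notation, and all the forcings are those of $V$. The forcing of Claim
\ref{force} is $\bP$. Let $G=G_\bC\times G_\bX\times H$ be $\bP$-generic over
$V$, where $H\subseteq\bR$. Put
$$
F=\bigcup G_\bC,\qquad g_\eta(\xi)=F(\eta,\xi)\quad(\eta<\chi,\ \xi<\kappa).
$$
By SubClaim \ref{basic}, cofinalities are preserved and no $\nu$-sequences of
elements of $V$ are added. So in $V[G]$ we still have $2^\nu=\lambda$, $E$ is
still an ultrafilter, $\bQ$ is still $\lambda$-closed, and SubClaim \ref{hom}
remains true. The functions $g_\eta\rest\lambda$ are distinct, so
$2^\lambda\geq\chi$. Since $|\bP|=\chi=\chi^\kappa$, counting names gives
$2^\kappa\leq\chi$.

For $q\in\bQ$, let $c_q\in\bC$ be the first component of $q(0)$. Let $\dot F$
be the $\bQ$-name for the union of the functions $c_q$ over the generic
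filter.

\begin{sclaim}
\label{emb}
Over $V[G]$, $\bQ$ forces that there is an elementary embedding
$\hat\jmath$ of $V[G]$ into a transitive class, with critical point $\kappa$,
such that $\hat\jmath(g_\eta)(\kappa)=\dot F(\eta,0)$ for every $\eta<\chi$.
\end{sclaim}

\begin{proof}
In $V$, let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. It
fixes $E$ and $\langle N_i:i<\nu\rangle$, and $M$ is closed under
$\nu$-sequences. Hence $j(\bP)=\bP(j(Z))$, as computed in $V$. For $p\in\bP$,
the condition $j(p)$ is obtained from $p$ by renaming each $z\in Z$ as
$j(z)$.

Let $W=j(Z)\setminus j''Z$. We have $|W|\leq\chi^\kappa=\chi$, and $W$
contains $(j(\eta),\kappa)$ and $(j(\eta),\kappa+1)$ for every $\eta<\chi$.
So there is in $V$ a bijection $\pi:Z\to W$ with
$\pi(\eta,0)=(j(\eta),\kappa)$ for all $\eta$.

Let $K$ be $\bQ$-generic over $V[G]$. By SubClaim \ref{basic}(4), it induces
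a $\bP$-generic filter over $V[G]$ whose Cohen function is $\dot F^K$.
Transport this filter by $\pi$ to a filter $G'\subseteq\bP(W)$. By SubClaim
\ref{basic}(3) and the product lemma, $j''G\times G'$ corresponds to a filter
$G^*\subseteq j(\bP)$ which is generic over $V$ and contains $j''G$. So $j$
lifts to $\hat\jmath:V[G]\to M[G^*]$. The Cohen function of $G^*$ is
$\hat\jmath(F)$, and therefore
$\hat\jmath(g_\eta)(\kappa)=\hat\jmath(F)(j(\eta),\kappa)=\dot F^K(\eta,0)$.
\end{proof}

The next subclaim is the reason for the factor $\bR$. The dense set in it may
be defined from $H$ itself.

\begin{sclaim}
\label{self}
If $O\in V[G]$ is a dense subset of $\bQ$, \underline{then} there is
$\bar p\in H$ such that $p_i\in O$ for every $i<\nu$.
\end{sclaim}

\begin{proof}
Work in $V$. Let $(s^0,\bar p^0)\in\bP$ force that $\dot O$ is dense in
$\bQ$. By recursion on $k<\omega$, choose $\bar q^k\in\bQ^\nu$ and
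$(s^{k+1},\bar p^{k+1})\leq(s^k,\bar p^k)$ such that, for all $i<\nu$,
$$
q^k_i\leq p^k_i,\qquad p^{k+1}_i\leq p^k_i,\qquad
(s^{k+1},\bar p^{k+1})\Vdash q^k_i\in\dot O .
$$
The first and third requirements can be met because $\bP$ adds no
$\nu$-sequences. The second is then arranged by changing $\bar p^{k+1}$ on a
set outside $E$, which gives an equivalent condition.

Let $s$ be a lower bound of the conditions $s^k$, and put $p_i=q^{N_i}_i$.
If $N_i\geq k$, then $p_i\leq p^{N_i}_i\leq p^k_i$. So
$(s,\bar p)\leq(s^k,\bar p^k)$ for every $k$. Thus $(s,\bar p)$ forces
$q^k_i\in\dot O$ for all $k$ and $i$, and in particular $p_i\in\dot O$ for
all $i$. The subclaim follows by density.
\end{proof}

For the rest of the proof we work in $V[G]$. Let $q\in\bQ$ and let $t$ be a
finite partial function from $Z$ to $\nu$. Define $q[t]\in\bQ$ from $q$ by
replacing $c_q$ with $t\cup c_q\rest(\dom c_q\setminus\dom t)$. The following
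are immediate:
\begin{enumerate}
\item[$(\oplus_1)$] if $q'\leq q$, then $q'[t]\leq q[t]$
\item[$(\oplus_2)$] if $\dom t\cap\dom c_q\subseteq x$, then
$q[t]\leq q[t\rest x]$.
\end{enumerate}

\begin{sclaim}
\label{robust}
If $O\subseteq\bQ$ is dense and open, \underline{then} the set
$$
O^*=\{q\in\bQ:q[t]\in O\text{ for every finite partial }t:Z\to\nu\}
$$
is dense.
\end{sclaim}

\begin{proof}
Let $q\in\bQ$, and suppose that $\dom t\subseteq\dom c_q$. Choose
$r\leq q[t]$ in $O$, and put $q'=r[c_q\rest\dom t]$. Then $q'\leq q$ and
$q'[t]=r\in O$. There are at most $\nu$ such functions $t$. By $(\oplus_1)$
and $\lambda$-closure, a single $q'\leq q$ works for all of them.

Repeating this, we get $q=q_0\geq q_1\geq\cdots$ such that $q_{k+1}[t]\in O$
whenever $\dom t\subseteq\dom c_{q_k}$. Take a lower bound $q^*$ with
$c_{q^*}=\bigcup_kc_{q_k}$. If $\dom t\subseteq\dom c_{q^*}$, then
$q^*[t]\in O$ by $(\oplus_1)$. The case of an arbitrary $t$ follows from
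$(\oplus_2)$, with $x=\dom c_{q^*}$.
\end{proof}

\begin{definition}
A \emph{frame} is a tuple $\tau=(\bar p,a,\bar x,\alpha)$ such that
$\bar p\in H$, $(a,\bar x)\in G_\bX$, $\alpha<\lambda$, and
$\dom c_{p_i}\subseteq a$ for all $i$. For $i<\nu$ put
$$
Q^\tau_i=\{p_i[t]:t:x_i\to Y^\alpha_i\text{ is strictly order reversing}\}.
$$
A sentence $\varphi$ of the forcing language of $\bQ$ over $V[G]$ is
\emph{accepted} if there is a frame $\tau$ such that, for almost all $i$,
every member of $Q^\tau_i$ forces $\varphi$.
\end{definition}

Each $Q^\tau_i$ is nonempty, since $Y^\alpha_i$ is infinite. By SubClaim
\ref{basic}(2), any $\bar p\in H$ and $\alpha<\lambda$ can be completed to a
frame, with $a$ containing any prescribed subset of $Z$ of size at most
$\nu$.

\begin{sclaim}
\label{dir}
For any frames $\tau_1,\tau_2$ there is a frame $\tau$ such that, for almost
all $i$, every member of $Q^\tau_i$ extends a member of $Q^{\tau_1}_i$ and a
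member of $Q^{\tau_2}_i$.
\end{sclaim}

\begin{proof}
Write $\tau_n=(\bar p^n,a^n,\bar x^n,\alpha^n)$. As $H$ and $G_\bX$ are
generic filters, there is a frame $\tau=(\bar p,a,\bar x,\alpha)$ with
$\bar p\leq\bar p^n$, $(a,\bar x)\leq(a^n,\bar x^n)$ and
$\alpha\geq\alpha^n$ for $n=1,2$. For almost all $i$ we have
$$
p_i\leq p^n_i,\qquad x_i\cap a^n=x^n_i,\qquad
Y^\alpha_i\subseteq Y^{\alpha^n}_i .
$$
Fix such an $i$, and let $t:x_i\to Y^\alpha_i$ be strictly order reversing.
Since $\dom c_{p^n_i}\subseteq a^n$, we have
$\dom t\cap\dom c_{p^n_i}\subseteq x^n_i$. By $(\oplus_1)$ and $(\oplus_2)$,
\[
p_i[t]\leq p^n_i[t]\leq p^n_i[t\rest x^n_i]\in Q^{\tau_n}_i.\qedhere
\]
\end{proof}

So the accepted sentences are closed under conjunction. They are also closed
under forced implication, and no sentence which is forced to be false is
accepted. Therefore
$$
D=\{A\subseteq\kappa:\text{``}\kappa\in\hat\jmath(A)\text{'' is accepted}\}
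$$
is a proper filter on $\kappa$. It contains every final segment of $\kappa$.

\begin{sclaim}
\label{code}
For every $g:\kappa\to\omega$ there are $h:\nu\to\omega$ and a frame $\tau$
such that, for almost all $i$, every member of $Q^\tau_i$ forces
$\hat\jmath(g)(\kappa)=h(i)$.
\end{sclaim}

\begin{proof}
Let $O$ be the dense open set of conditions which decide the natural number
$\hat\jmath(g)(\kappa)$. By SubClaims \ref{robust} and \ref{self}, there is
$\bar p\in H$ with $p_i\in O^*$ for all $i$. Choose $(a,\bar x)\in G_\bX$
with $\dom c_{p_i}\subseteq a$ for all $i$.

For almost all $i$ we have $|x_i|\leq N_i$. For such $i$ let $k_i=|x_i|$, and
define $d_i:[\nu]^{k_i}\to\omega$ as follows. Given $y\in[\nu]^{k_i}$, let
$t_y$ be the order reversing bijection from $x_i$ onto $y$. Then
$p_i[t_y]\in O$, and we let $d_i(y)$ be the value it forces on
$\hat\jmath(g)(\kappa)$. For the remaining $i$ let $k_i=0$ and $d_i=0$.

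The sequence $\langle k_i,d_i:i<\nu\rangle$ is in $V$. By SubClaim \ref{hom},
there is $\alpha<\lambda$ such that $d_i$ has a constant value $h(i)$ on
$[Y^\alpha_i]^{k_i}$ for almost all $i$. Take
$\tau=(\bar p,a,\bar x,\alpha)$.
\end{proof}

\begin{proof}[End of the proof of Claim \ref{force}]
Call a function $h$ as in SubClaim \ref{code} a \emph{code} for $g$.
\begin{enumerate}
\item[(A)] $D$ is a uniform ultrafilter.

[Why? A code for the characteristic function of $A\subseteq\kappa$ is almost
everywhere $1$ or almost everywhere $0$. Accordingly $A\in D$ or
$\kappa\setminus A\in D$. Uniformity follows since $\kappa$ is regular and
$D$ contains the final segments.]

\item[(B)] $|\omega^\kappa/D|\leq\lambda$.

[Why? Suppose that $g$ and $g'$ have a common code. By SubClaim \ref{dir},
the sentence ``$\hat\jmath(g)(\kappa)=\hat\jmath(g')(\kappa)$'' is accepted,
so $g=_Dg'$. There are only $2^\nu=\lambda$ possible codes.]

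\item[(C)] $\langle g_\eta:\eta<\chi\rangle$ is a $\chi$-descent in $\nu$.

[Why? Let $\eta<\zeta<\chi$, and take a frame
$\tau=(\bar p,a,\bar x,\alpha)$ with $(\eta,0),(\zeta,0)\in a$. For almost
all $i$, both points lie in $x_i$. For such $i$, every $p_i[t]\in Q^\tau_i$
forces
$$
\dot F(\zeta,0)=t(\zeta,0)<t(\eta,0)=\dot F(\eta,0).
$$
By SubClaim \ref{emb}, the sentence
``$\hat\jmath(g_\zeta)(\kappa)<\hat\jmath(g_\eta)(\kappa)$'' is accepted.
This means that $g_\zeta<_Dg_\eta$.]
\end{enumerate}
These are the required properties of $D$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The measurable cardinal is needed for an ultrafilter of this kind.
Donder \cite[Theorem 4.5]{Do} proved that if no inner model has a measurable
cardinal, then every uniform ultrafilter on $\kappa$ is $\sigma$-regular for
all $\sigma<\kappa$. In that case $|\omega^\kappa/D|\geq2^\sigma$ for all
infinite $\sigma<\kappa$. So the existence of a gap of at least two
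cardinals, for a uniform ultrafilter $D$ on some $\kappa>|\omega^\kappa/D|$,
is equiconsistent with a measurable cardinal.

\item The algebra $\bA$ of Theorem \ref{main} has countable Length. So the
same example gives an arbitrarily large gap for the Length. A gap of more
than one cardinal for that invariant was anticipated in \cite{GS3}.

\item In our model $\chi=2^{\aleph_{\omega+1}}$. We do not know whether a gap
of two cardinals is consistent with GCH. By Conclusion \ref{char}, this asks
whether GCH allows a descent of length $|\omega^\kappa/D|^{++}$.
\end{enumerate}
\end{remark}

\end{document}
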